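\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introques}{Question}
\renewcommand{\theintroques}{\Alph{introques}}
\newtheorem{introdefn}[introques]{Definition}
\newtheorem{introthm}[introques]{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\uaut}{\underline{\rm aut}}
\newcommand{\uend}{\underline{\rm end}}

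\title{A degree-zero criterion for a 2-cocycle twist to be a Zhang twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Hopf algebra graded by a group, with homogeneous components that are subcoalgebras. We give a necessary and sufficient condition for a 2-cocycle twist of $H$ to be isomorphic to a Zhang twist of $H$. It involves only the restriction of the cocycle to the neutral component, and it answers a question of Huang, Nguyen, Ure, Vashaw, Veerapen and Wang. We also classify the 2-cocycles that act as Zhang twists on all comodule algebras, and identify those that come from twisting pairs. As applications, we prove converses to the known twisting theorems for Manin's universal quantum groups and for coordinate rings of connected algebraic groups.
\end{abstract}

\maketitle

\section*{Introduction}

There are two standard ways to deform the multiplication of a graded Hopf algebra $H$ while keeping its comultiplication. The 2-cocycle twist $H^\sigma$ of Doi and Takeuchi \cite{Doi,DT} is dual to Drinfeld's twist, and it preserves the monoidal category of comodules. The Zhang twist was defined for graded automorphisms by Artin, Tate and Van den Bergh \cite{ATV} and for twisting systems by Zhang \cite{Zhang}, and it preserves the category of graded modules. A deformation of both kinds preserves both categories. Huang, Nguyen, Ure, Vashaw, Veerapen and Wang raised the following problem in \cite[Question A]{H1}.

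\begin{introques}\label{ques}
For which 2-cocycles $\sigma$ is $H^\sigma$ a Zhang twist of $H$?
\end{introques}

They worked with $\ZZ$-gradings. We allow any grading group, as Bichon, Neshveyev and Yamashita do in \cite{BNY1}.

\begin{introdefn}[Twisting conditions]\label{def:conditions}
Let $\Gamma$ be a group with identity $e$. A Hopf algebra $H=\bigoplus_{g\in\Gamma}H_g$ satisfies the \emph{twisting conditions} if $H_gH_h\subseteq H_{gh}$ and $\Delta(H_g)\subseteq H_g\otimes H_g$ for all $g,h$. The degrees that occur form a subgroup. We replace $\Gamma$ by it, so that every $H_g$ is nonzero, and we write $L$ for the Hopf subalgebra $H_e$.
\end{introdefn}

The earlier results on Question \ref{ques} are sufficient conditions. The main theorem of \cite{H1}, Theorem E there, says that for $\Gamma=\ZZ$ the Zhang twist of $H$ by a \emph{twisting pair} is a 2-cocycle twist. A twisting pair amounts to a character $\pi$ of $H$, and the twist is by conjugation by $\pi$. This also follows from the results on almost adjoint actions in \cite{BNY1}; see \cite{BNY2} for the link with Zhang twists. Later, Huang, Nguyen, Vashaw, Veerapen and Wang \cite{H3} replaced the powers of $\pi$ by a \emph{system of twisting functionals} $\alpha$, which gives a 2-cocycle $\sigma_\alpha$ and a Zhang twist by a twisting system.

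Our first result is an exact criterion. Zhang twists are by twisting systems unless we say otherwise; Example \ref{ex:finite} shows that automorphisms would not be enough. If $X$ is a finite-dimensional comodule of degree $g$, then the matrix algebra $E(X)=X\otimes X^*$ is a comodule algebra over $L$. We write $A_\sigma$ for the 2-cocycle twist of a comodule algebra $A$.

\begin{introthm}[Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $H$ satisfy the twisting conditions, and fix a nonzero finite-dimensional comodule $X_g$ in each degree $g$. Let $\sigma$ be any 2-cocycle on $H$.
\begin{enumerate}
\item The product of $H^\sigma$ is a Zhang twist of the product of $H$ if and only if the two products agree on $L\otimes H$.
\item $H^\sigma$ is isomorphic to a Zhang twist of $H$ as a graded Hopf algebra if and only if there are a Hopf algebra isomorphism $f:L^\sigma\to L$ and finite-dimensional comodules $Y_g$ of degree $g$ such that $f$ carries $E(Y_g)_\sigma$ to $E(X_g)$, up to isomorphism, for every $g$.
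\end{enumerate}
In particular, whether $H^\sigma$ is isomorphic to a Zhang twist depends only on the restriction of $\sigma$ to $L$.
\end{introthm}

The condition in (2) reduces to $L^\sigma\cong L$ when each $H_g$ contains a grouplike element. It does not do so in general (Example \ref{ex:Heisenberg}).

A 2-cocycle twists every comodule algebra, so one can also ask when all these twists are Zhang twists. We show that the sufficient condition of \cite{H3} is necessary, and we classify the cocycles that satisfy it.

\begin{introthm}[Theorems \ref{thm:onesided} and \ref{thm:classification}]\label{intro:classification}
The following are equivalent for a 2-cocycle $\sigma$ on $H$.
\begin{enumerate}
\item For every $H$-comodule algebra $A$, the graded algebra $A_\sigma$ is isomorphic to a Zhang twist of $A$.
\item The algebra $L_\sigma$ has a character.
\item The restriction of $\sigma$ to $L$ is cohomologically trivial.
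\item $\sigma$ is cohomologous to $\sigma_\alpha$ for a system of twisting functionals $\alpha$.
\end{enumerate}
The classes of these cocycles form a nonabelian cohomology set $\mathrm H^1(\Gamma,\mc P)$, for an explicit central extension $\mc P$ of the character group $\Alg(L,\kk)$. For $\Gamma=\ZZ$ they are the $\theta$-conjugacy classes in $\Alg(L,\kk)$, for a canonical automorphism $\theta$. The classes given by twisting pairs are those that contain a fixed point of $\theta$.
\end{introthm}

In the other direction, the hypothesis of \cite[Theorem E]{H1} need only be imposed in degree zero, and only up to an inner automorphism. In this weakened form it is also necessary.

\begin{introthm}[Theorem \ref{thm:converse}]\label{intro:converse}
Let $\Gamma=\ZZ$ and let $\phi$ be a graded Hopf automorphism of $H$. There is a graded Hopf algebra isomorphism $H^\phi\cong H^\sigma$ that is the identity on $L$, for some 2-cocycle $\sigma$ that is trivial on $L$, if and only if $\phi|_L$ is the composite of conjugation by a grouplike element of $L$ and conjugation by a character of $L$. The same holds for Hopf twisting systems $\tau$, with $\tau_1$ in place of $\phi$.
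\end{introthm}

Unlike Theorem \ref{intro:criterion}, this statement restricts the isomorphism, and the restriction cannot be dropped in general (Remark \ref{rem:relative}).

Our first application concerns Manin's universal quantum groups \cite{Manin}. By \cite[Theorem F]{H1} and \cite{H3}, graded Morita equivalent quadratic algebras have universal quantum groups that are Zhang twists of each other. Using the work of Raedschelders and Van den Bergh \cite{RV}, we prove a converse.

\begin{introthm}[Theorem \ref{thm:Manin}]\label{intro:Manin}
Let $\kk$ be algebraically closed of characteristic zero. Let $A$ and $B$ be Koszul Artin--Schelter regular algebras of positive dimension whose Hilbert series have only real poles. Then $\uaut(B)$ is isomorphic to a Zhang twist of $\uaut(A)$ as a graded Hopf algebra if and only if $A$ and $B$ are graded Morita equivalent.
\end{introthm}

The hypothesis on poles holds in dimension at most three and for the Hilbert series $(1-t)^{-n}$. We do not know whether it can be removed; see Remark \ref{rem:poles} for what we can prove without it.

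Finally, for connected algebraic groups, twisting pairs account for every twist that is of both kinds, even if the comultiplication is ignored.

\begin{introthm}[Theorem \ref{thm:groups} and Corollary \ref{cor:groups}]\label{intro:groups}
Let $G$ be a connected affine algebraic group over an algebraically closed field of characteristic zero, and grade $\mc O(G)$ by a central subgroup $\Gm$. A 2-cocycle twist of $\mc O(G)$ is isomorphic as a graded algebra to a Zhang twist if and only if it is isomorphic as a graded Hopf algebra to the twist by a twisting pair. A Zhang twist $\mc O(G)^\phi$ by a graded Hopf automorphism is isomorphic as a graded Hopf algebra to a 2-cocycle twist if and only if $\phi$ induces an inner automorphism of $G/\Gm$.
\end{introthm}

Several of the ideas have antecedents. Lemma \ref{lem:recognition} is close to the characterizations of twisted algebras in \cite{Zhang,Sierra}, and it rests on Dade's theory of strongly graded rings \cite{Dade}. Theorem \ref{thm:classification} and Proposition \ref{prop:rigidity} are Hopf algebra counterparts of Clifford theory and extension theory for graded tensor categories \cite{Galindo,MM,ENO}, although we do not use those results. The treatment of invariant cocycles in Section \ref{sec:groups} follows the method of Etingof and Gelaki \cite{EG}.

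\section{Zhang twists and 2-cocycle twists of graded Hopf algebras}

In this section $\kk$ is any field and $H$ satisfies the twisting conditions. We use Sweedler's notation, write $m$ for the multiplication of $H$ and $*$ for convolution, and denote the convolution inverse of a functional $\gamma$ by $\gamma^{-1}$. Comodules are right comodules. A comodule has \emph{degree} $g$ if its coefficients lie in $H_g$. Every comodule is a direct sum of homogeneous ones, so every comodule algebra is $\Gamma$-graded.

\subsection{Zhang twists of graded Hopf algebras}

We have $S(H_g)\subseteq H_{g^{-1}}$. Since $H_g$ is a nonzero subcoalgebra, it contains an element $t$ with $\eps(t)=1$, and
\begin{equation}\label{eq:strong}
\sum S(t_1)t_2=1=\sum t_1S(t_2).
\end{equation}
Thus $H$ is strongly graded, as noted in \cite{BNY2}. It follows that \emph{$H_g$ can be cancelled}: if $H_gz=0$ or $zH_g=0$, then $z=0$. In the same way $\Delta(H_g)$ can be cancelled in $H\otimes H$.

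\begin{defn}[\cite{Zhang,BNY2}]
A \emph{twisting system} of a $\Gamma$-graded algebra $A$ is a family $\tau=(\tau_g)_{g\in\Gamma}$ of graded linear bijections of $A$ such that $\tau_e$ is the identity, $\tau_g(1)=1$, and
\begin{equation}\label{eq:system}
\tau_g(y\,\tau_h(z))=\tau_g(y)\,\tau_{gh}(z)\qquad(y\in A_h,\ z\in A).
\end{equation}
The \emph{Zhang twist} $A^\tau$ is $A$ with the product $x\cdot_\tau y=x\tau_g(y)$ for $x\in A_g$. A twisting system of $H$ is a \emph{Hopf twisting system} if each $\tau_g$ is a coalgebra map. In that case $H^\tau$, with the coalgebra structure of $H$, is a Hopf algebra satisfying the twisting conditions, with antipode $\tau_g^{-1}\circ S$ on $H_g$.
\end{defn}

The two normalizations lose no generality \cite[Proposition 2.4]{Zhang}. For $\Gamma=\ZZ$, the powers of a graded automorphism $\phi$ form a twisting system, and the twist is written $H^\phi$. Note that $(H^\tau)_e=L$, and that each $\tau_g$ in a Hopf twisting system restricts to a Hopf automorphism of $L$.

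\begin{lemma}\label{lem:recognition}
Let $K$ be a second Hopf algebra structure on the graded coalgebra $H$, with the same unit and with product $\diamond$, which satisfies the twisting conditions. Then $K=H^\tau$ for a twisting system $\tau$ if and only if $a\diamond y=ay$ for all $a\in L$ and $y\in H$. In this case $\tau$ is unique and is a Hopf twisting system. For $\Gamma=\ZZ$, it consists of the powers of an automorphism if and only if $\tau_1$ is multiplicative.
\end{lemma}

\begin{proof}
The condition is necessary because $\tau_e$ is the identity. Assume it holds. Take $t\in H_g$ as in \eqref{eq:strong} and put $\tau_g(y)=\sum S(t_1)(t_2\diamond y)$. This map is graded and fixes $1$. For $x\in H_g$ we have $xS(t_1)\in L$, so
\[
x\tau_g(y)=\sum (xS(t_1))\diamond(t_2\diamond y)=\sum(xS(t_1)t_2)\diamond y=x\diamond y.
\]
By cancellation, this identity determines $\tau_g$, and $\tau_e$ is the identity. Exchanging the two products gives $\tau'_g$ with $x\diamond\tau'_g(y)=xy$, and cancellation shows that $\tau_g'$ is inverse to $\tau_g$. Associativity of $\diamond$ gives \eqref{eq:system} after cancelling $H_g$. Since $K$ is a bialgebra,
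\[
\Delta(x)\,\Delta(\tau_g(y))=\Delta(x)\,(\tau_g\otimes\tau_g)\Delta(y),\qquad \eps(x)\eps(\tau_g(y))=\eps(x)\eps(y)
\]
for $x\in H_g$. Hence $\tau_g$ is a coalgebra map. Finally, if $\Gamma=\ZZ$ and $\tau_1$ is multiplicative, then \eqref{eq:system} and cancellation give $\tau_1\tau_h=\tau_{h+1}$. The converse is clear.
\end{proof}

In particular, being Zhang twists of each other is an equivalence relation on graded Hopf algebras. We now find complete invariants for it. Let $X$ be a comodule of degree $g$ with basis $e_1,\dots,e_r$ and coaction $e_j\mapsto\sum_i e_i\otimes u_{ij}$. The comodule algebra $E(X)=X\otimes X^*$ is the matrix algebra $M_r(\kk)$ with the coaction
\begin{equation}\label{eq:E}
E_{jl}\longmapsto\sum_{i,k}E_{ik}\otimes u_{ij}S(u_{lk})
\end{equation}
on matrix units. Its coefficients lie in $L$. If $f$ is a Hopf algebra map, we write $f_*$ for corestriction of comodule algebras along $f$.

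\begin{proposition}\label{prop:invariants}
Let $H$ and $K$ be $\Gamma$-graded Hopf algebras satisfying the twisting conditions. Fix a nonzero finite-dimensional $H$-comodule $X_g$ in each degree $g$. Then $K$ is isomorphic to a Zhang twist of $H$ as a graded Hopf algebra if and only if there are a Hopf algebra isomorphism $f:K_e\to L$ and finite-dimensional $K$-comodules $Y_g$ of degree $g$ with $f_*E(Y_g)\cong E(X_g)$ for all $g$.
\end{proposition}

\begin{proof}
Suppose $K=H^\tau$, and take $Y_g=X_g$. We have $u_{ij}\cdot_\tau\tau_g^{-1}(S(u_{lk}))=u_{ij}S(u_{lk})$, so the coaction \eqref{eq:E} is the same for $K$ and for $H$.

Conversely, identify $K_e$ with $L$ by $f$. Fix $g\neq e$, and let $(u_{ij})$ and $(v_{ij})$ be the coefficient matrices of $X_g$ and $Y_g$. By the Skolem--Noether theorem, we can choose the basis of $Y_g$ so that the isomorphism $E(Y_g)\cong E(X_g)$ is the identity of $M_r(\kk)$. Then
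\[
u_{ij}S(u_{lk})=v_{ij}S(v_{lk})\qquad\text{for all }i,j,k,l,
\]
where the two sides are computed in $H$ and in $K$, respectively. Define
\[
F_g:H_g\to K_g,\qquad F_g(x)=\sum_k\big(xS(u_{1k})\big)\,v_{k1}.
\]
This makes sense because $xS(u_{1k})\in L$. The map $F_g$ is left $L$-linear, and
\[
F_g(u_{ij})=\sum_k v_{ij}S(v_{1k})v_{k1}=v_{ij}.
\]
The $u_{ij}$ generate $H_g$ as a left $L$-module, since $x=\sum_k xS(u_{1k})u_{k1}$. The formula $F_g(au_{ij})=av_{ij}$ therefore shows that $F_g$ is a coalgebra map. The symmetric construction gives its inverse.

Let $F_e$ be the identity. Then $\bigoplus_gF_g:H\to K$ is a unital, left $L$-linear isomorphism of graded coalgebras. Transport the product of $K$ to $H$ along it and apply Lemma \ref{lem:recognition}.
\end{proof}

For $\Gamma=\ZZ$, a Zhang twist is determined by a single automorphism of $L$.

\begin{proposition}\label{prop:rigidity}
Let $\Gamma=\ZZ$ and let $\tau,\tau'$ be Hopf twisting systems of $H$. There is a graded Hopf algebra isomorphism $H^\tau\to H^{\tau'}$ that is the identity on $L$ if and only if there is a grouplike element $u\in L$ with $\tau'_1(a)=u^{-1}\tau_1(a)u$ for all $a\in L$.
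\end{proposition}

\begin{proof}
Put $K=H^\tau$ and $K'=H^{\tau'}$. A left $L$-linear map $F:H_1\to H_1$ has the form $F(x)=xu$, where $u=\sum S(t_1)F(t_2)\in L$ and $t\in H_1$ is as in \eqref{eq:strong}. By cancellation, $F$ is a coalgebra map if and only if $u$ is grouplike, and it is right $L$-linear as a map $K_1\to K'_1$ if and only if $\tau_1(a)u=u\tau'_1(a)$ for all $a\in L$. It remains to extend an isomorphism $F:K_1\to K_1'$ of $L$-bimodules and coalgebras to all of $K$. In the rest of the proof, products are taken in $K$ or $K'$.

Since $K$ is strongly graded, multiplication gives isomorphisms $K_1^{\otimes_Ln}\cong K_n$ and $K_{-n}\cong\Hom_L(K_n,L)$ for $n\geq 1$, where $\Hom_L$ denotes maps of right modules \cite{Dade}. The same holds for $K'$. So $F$ extends to an algebra isomorphism $K_{\geq0}\to K'_{\geq0}$, and there are bijections $F:K_{-n}\to K'_{-n}$ with $F(y)F(x)=yx$ for $y\in K_{-n}$ and $x\in K_n$. As $K_{n+r}=K_nK_r$, we obtain $F(y)F(x)=F(yx)$ whenever $y$ is homogeneous and $x$ has sufficiently large degree. For homogeneous $y,z$ and $x$ of large degree, it follows that
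\[
F(y)F(z)F(x)=F(yzx)=F(yz)F(x).
\]
By cancellation $F$ is multiplicative.

The algebra maps $\Delta\circ F$ and $(F\otimes F)\circ\Delta$ agree on $K_0$ and $K_1$. Two algebra maps $d,d'$ that agree there also agree on $K_{-1}$. Indeed, write $1=\sum x_iy_i$ with $x_i\in K_1$ and $y_i\in K_{-1}$. Then for $y\in K_{-1}$,
\[
d(y)=\sum d(yx_i)d(y_i)=\sum d'(y)d(x_i)d(y_i)=d'(y).
\]
Since $K_{-1}$, $K_0$ and $K_1$ generate $K$, the map $F$ preserves $\Delta$. The same argument applies to $\eps$.
\end{proof}

\subsection{The criterion for a 2-cocycle twist}

We follow the conventions of \cite{H1}. A \emph{2-cocycle} is a convolution invertible map $\sigma:H\otimes H\to\kk$ with $\sigma(x,1)=\sigma(1,x)=\eps(x)$ and
\[
\sum\sigma(x_1,y_1)\sigma(x_2y_2,z)=\sum\sigma(y_1,z_1)\sigma(x,y_2z_2).
\]
The Hopf algebra $H^\sigma$ is the coalgebra $H$ with the product $\sigma*m*\sigma^{-1}$. It satisfies the twisting conditions, and its neutral component is $L^\sigma$. For an $H$-comodule algebra $A$, the product
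\[
a\bullet b=\sum a_0b_0\,\sigma^{-1}(a_1,b_1)
\]
defines an $H^\sigma$-comodule algebra $A_\sigma$. It is the image of $A$ under the monoidal equivalence between $H$-comodules and $H^\sigma$-comodules that is the identity on objects and has its tensor structure given by $\sigma$.

\begin{thm}\label{thm:criterion}
Let $\sigma$ be a 2-cocycle on $H$, and fix a nonzero finite-dimensional comodule $X_g$ in each degree $g$.
\begin{enumerate}
\item $H^\sigma=H^\tau$ for a twisting system $\tau$ if and only if
\[
\sum\sigma(a_1,y_1)a_2y_2=\sum a_1y_1\sigma(a_2,y_2)\qquad(a\in L,\ y\in H).
\]
\item $H^\sigma$ is isomorphic to a Zhang twist of $H$ as a graded Hopf algebra if and only if there are a Hopf algebra isomorphism $f:L^\sigma\to L$ and finite-dimensional $H$-comodules $Y_g$ of degree $g$ with $f_*(E(Y_g)_\sigma)\cong E(X_g)$ for all $g$. This condition depends only on $\sigma|_{L\otimes L}$.
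\end{enumerate}
\end{thm}

\begin{proof}
The identity in (1) says that the two products agree on $L\otimes H$, so (1) is Lemma \ref{lem:recognition}.

For (2), the comodules of $H^\sigma$ are those of $H$. A monoidal equivalence preserves duals and evaluation maps. Hence the algebra $Y\otimes Y^*$ formed over $H^\sigma$ is isomorphic to $E(Y)_\sigma$, and Proposition \ref{prop:invariants} applies. Since $E(Y)$ is an $L$-comodule algebra, its twist involves only $\sigma|_{L\otimes L}$.
\end{proof}

If $X_g$ and $Y_g$ are one-dimensional, both algebras are $\kk$. This gives the following.

\begin{Cor}
If every $H_g$ contains a grouplike element, then $H^\sigma$ is isomorphic to a Zhang twist of $H$ as a graded Hopf algebra if and only if $L^\sigma\cong L$ as Hopf algebras. \qed
\end{Cor}

\subsection{Two-cocycles that are trivial in degree zero}

Let $\gamma:H\to\kk$ be convolution invertible with $\gamma(1)=1$. The 2-cocycle
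\[
\sigma^\gamma=(\gamma\otimes\gamma)*\sigma*(\gamma^{-1}\circ m)
\]
is said to be \emph{cohomologous} to $\sigma$. There are graded isomorphisms
\begin{equation}\label{eq:gauge}
H^{\sigma^\gamma}\to H^\sigma,\quad x\mapsto\sum\gamma(x_1)x_2\gamma^{-1}(x_3),
\qquad\quad A_{\sigma^\gamma}\to A_\sigma,\quad a\mapsto\sum a_0\gamma^{-1}(a_1).
\end{equation}

\begin{defn}[{\cite{H3} for $\Gamma=\ZZ$}]
A \emph{system of twisting functionals} is a family $\alpha=(\alpha_g)_{g\in\Gamma}$ of convolution invertible functionals on $H$ with $\alpha_e=\eps$, $\alpha_g(1)=1$ and
\begin{equation}\label{eq:functionals}
\alpha_g(yz)=\alpha_g(y)\,(\alpha_{gh}*\alpha_h^{-1})(z)\qquad(y\in H_h,\ z\in H).
\end{equation}
\end{defn}

Given any invertible functionals with $\alpha_e=\eps$ and $\alpha_g(1)=1$, put
\[
\sigma_\alpha(x,y)=\eps(x)\alpha_g^{-1}(y)\qquad(x\in H_g).
\]
Substitution shows that the cocycle identity for $\sigma_\alpha$ is equivalent to \eqref{eq:functionals}. When it holds, $A_{\sigma_\alpha}$ is the Zhang twist of $A$ by the maps $b\mapsto\sum b_0\alpha_g(b_1)$, and
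\begin{equation}\label{eq:tau}
H^{\sigma_\alpha}=H^\tau,\qquad \tau_g(y)=\sum\alpha_g^{-1}(y_1)\,y_2\,\alpha_g(y_3).
\end{equation}
For $\Gamma=\ZZ$, the twisting pairs $(\phi_1,\phi_2)$ of \cite{H1} correspond to the characters $\pi=\eps\circ\phi_1$ of $H$. The cocycle of a twisting pair is $\sigma_\alpha$ with $\alpha_n=\pi^{*n}$, and then $\tau_n=(\phi_1\circ\phi_2)^n$.

A \emph{point} of a $\Gamma$-graded algebra $Z$ is a family $c=(c_g)_{g\in\Gamma}$ of functionals on $Z$ with
\[
c_g(1)=1,\qquad c_g(xy)=c_g(x)\,c_{gh}(y)\qquad(x\in Z_h,\ y\in Z).
\]
Equivalently, it is a graded right module $\bigoplus_g\kk n_g$ with a chosen basis, where $n_gx=c_g(x)n_{gh}$ for $x\in Z_h$. Each $c_g$ restricts to a character of $Z_e$. We apply this to the one-sided twist $H_\sigma$ of the regular comodule algebra, whose neutral component is $L_\sigma$.

\begin{lemma}\label{lem:points}
Let $\chi$ be a character of $L_\sigma$. Then $H_\sigma$ has a point $c$ with $c_e|_L=\chi$. The other such points are given by $c'_g(x)=s_gs_{gh}^{-1}c_g(x)$ for $x\in H_h$, where $s:\Gamma\to\kk^\times$ is arbitrary. Each $c_g$ is convolution invertible on $H$.
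\end{lemma}

\begin{proof}
Put $Z=H_\sigma$. The identity map $H\to Z$ has the convolution inverse $\bar\jmath(x)=\sum\sigma(x_1,S(x_2))S(x_3)$; this is the standard fact that $Z$ is cleft (see \cite{Doi}). It maps $H_g$ into $Z_{g^{-1}}$. So the coefficient matrix $u$ of a comodule of degree $g$ and dimension $r\geq1$ is invertible in $M_r(Z)$, and its inverse has entries of degree $g^{-1}$. For any graded right $Z$-module $N$, multiplication of row vectors by $u$ is therefore a bijection
\begin{equation}\label{eq:rows}
N_e^{\oplus r}\longrightarrow N_g^{\oplus r}.
\end{equation}
Take $N=\kk_\chi\otimes_{Z_e}Z$. Then $N_e=\kk_\chi$, so $\dim N_g=1$ for all $g$. A homogeneous basis of $N$ gives a point.

If $N'$ is the module of another point over $\chi$, then the map $N\to N'$ given by adjunction is bijective in degree $e$. By \eqref{eq:rows} it is bijective in every degree. Hence the two points differ by a rescaling of the basis.

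Finally, the functional that equals $c_{gh}\circ\bar\jmath$ on each $H_h$ is a two-sided convolution inverse of $c_g$.
\end{proof}

\begin{thm}\label{thm:onesided}
The following are equivalent for a 2-cocycle $\sigma$ on $H$.
\begin{enumerate}
\item For every $H$-comodule algebra $A$, the graded algebra $A_\sigma$ is isomorphic to a Zhang twist of $A$.
\item The graded algebra $H_\sigma$ is isomorphic to a Zhang twist of $H$.
\item The algebra $L_\sigma$ has a character.
\item $\sigma|_{L\otimes L}$ is cohomologous to $\eps\otimes\eps$.
\item $\sigma^\gamma=\sigma_\alpha$ for some $\gamma$ and some system of twisting functionals $\alpha$.
\end{enumerate}
If $\sigma|_{L\otimes L}=\eps\otimes\eps$, then $\gamma$ can be chosen with $\gamma|_L=\eps$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Each of (2) and (4) gives an algebra isomorphism $L_\sigma\cong L$, and hence (3). Condition (5) implies (4) because $\alpha_e=\eps$, and it implies (1) by \eqref{eq:gauge}.

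Assume (3), and let $c$ be a point of $H_\sigma$ over the given character. In the convolution algebra of $H_h\otimes H$, the defining identity of a point gives
\[
(c_e\circ m)*\sigma^{-1}=c_e\otimes c_h.
\]
Put $\gamma=c_e$. On $H_h\otimes H$ we then have
\[
(\sigma^\gamma)^{-1}=(\gamma\circ m)*\sigma^{-1}*(\gamma^{-1}\otimes\gamma^{-1})=\eps\otimes(c_h*c_e^{-1}).
\]
So $\sigma^\gamma=\sigma_\alpha$ with $\alpha_h=c_h*c_e^{-1}$. Since $\sigma^\gamma$ is a 2-cocycle, $\alpha$ satisfies \eqref{eq:functionals}. This proves (5). For the last assertion, start from the character $\eps$ of $L_\sigma=L$.
\end{proof}

Let $\mc P$ be the set of points of $H$ itself. The point identity reads $c_g\circ m=c_g\otimes c_{gh}$ on $H_h\otimes H$. So $\mc P$ is a group under componentwise convolution, and $\Gamma$ acts on it on the right by $(c^k)_g=c_{kg}$. By Lemma \ref{lem:points}, the map $c\mapsto c_e|_L$ gives an exact sequence
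\begin{equation}\label{eq:extension}
1\longrightarrow\mc N\longrightarrow\mc P\longrightarrow\Alg(L,\kk)\longrightarrow1.
\end{equation}
Here $\mc N$ consists of the points with $c_g|_{H_h}=s_gs_{gh}^{-1}\eps$. It is central and $\Gamma$-stable. As usual, $\mathrm H^1(\Gamma,\mc P)$ is the set of maps $a:\Gamma\to\mc P$ with $a(gl)=a(g)^l*a(l)$, modulo $a(g)\sim p^g*a(g)*p^{-1}$ for $p\in\mc P$.

For $\Gamma=\ZZ$, write $\theta$ for the action of $1$ on $\mc P$ and on $\Alg(L,\kk)$. Explicitly, if $t\in H_1$ and $\eps(t)=1$, then
\begin{equation}\label{eq:theta}
\theta(\chi)(a)=\sum\chi\big(t_1aS(t_2)\big).
\end{equation}
Indeed, for a point $c$ over $\chi$ the right side is $\sum c_0(t_1)c_1(a)c_1(S(t_2))=c_1(a)$. Two characters are \emph{$\theta$-conjugate} if they have the form $\chi$ and $\theta(\nu)*\chi*\nu^{-1}$.

\begin{thm}\label{thm:classification}
The cohomology classes of the 2-cocycles in Theorem \ref{thm:onesided} are in bijection with $\mathrm H^1(\Gamma,\mc P)$. If $\Gamma=\ZZ$, then:
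\begin{enumerate}
\item Every character of $L$ equals $\alpha_1|_L$ for some system of twisting functionals $\alpha$.
\item $\sigma_\alpha$ and $\sigma_\beta$ are cohomologous if and only if $\alpha_1|_L$ and $\beta_1|_L$ are $\theta$-conjugate.
\item $\sigma_\alpha$ is cohomologous to the cocycle of a twisting pair if and only if $\alpha_1|_L$ is $\theta$-conjugate to a fixed point of $\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Given a system $\alpha$, put $a(g)_k=\alpha_{gk}*\alpha_k^{-1}$. By \eqref{eq:functionals}, on $H_h\otimes H$ we have
\[
a(g)_k\circ m=\big(\alpha_{gk}\otimes(\alpha_{gkh}*\alpha_h^{-1})\big)*\big(\alpha_k^{-1}\otimes(\alpha_h*\alpha_{kh}^{-1})\big)=a(g)_k\otimes a(g)_{kh}.
\]
So $a(g)\in\mc P$, and clearly $a(gl)=a(g)^l*a(l)$. Conversely, given such a map $a$, put $\alpha_g=a(g)_e$. Then $a(g)_h=\alpha_{gh}*\alpha_h^{-1}$, and the point identity for $a(g)_e$ is \eqref{eq:functionals}. These constructions are mutually inverse.

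Let $\alpha,\beta$ correspond to $a,b$. Given $\gamma$, put $p_h=\beta_h*\gamma*\alpha_h^{-1}$, so that $p_e=\gamma$. The equation $\sigma_\beta=\sigma_\alpha^\gamma$ is equivalent to
\[
\gamma(xy)=\gamma(x)p_h(y)\qquad(x\in H_h,\ y\in H).
\]
This holds if $p\in\mc P$. Conversely, suppose it holds, and choose $w\in H_g$ with $\gamma(w)\neq0$. Expanding $\gamma(wxy)$ in two ways gives $p_g(xy)=p_g(x)p_{gh}(y)$, so $p\in\mc P$. Thus $\sigma_\alpha$ and $\sigma_\beta$ are cohomologous if and only if $\beta_h=p_h*\alpha_h*p_e^{-1}$ for some $p\in\mc P$ and all $h$. This says that $b(g)=p^g*a(g)*p^{-1}$ for all $g$, which proves the first assertion.

Now let $\Gamma=\ZZ$. The map $a$ is determined by $c=a(1)$, which is an arbitrary element of $\mc P$, and $c_0=\alpha_1$. So (1) follows from \eqref{eq:extension}, and the cohomology classes are the $\theta$-conjugacy classes in $\mc P$. Every element of $\mc N$ has the form $\theta(q)*q^{-1}$ with $q\in\mc N$, because every sequence in $\kk^\times$ has the form $(s_{n+1}/s_n)_n$. Since $\mc N$ is central, two points are $\theta$-conjugate if and only if their images in $\Alg(L,\kk)$ are. This proves (2).

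The fixed points of $\theta$ in $\mc P$ are the constant families, that is, the characters of $H$. Their restrictions to $L$ are fixed by $\theta$. Conversely, let $\theta(\chi)=\chi$ and let $c$ be a point over $\chi$. Then $\theta(c)=c*\theta(q)*q^{-1}$ with $q\in\mc N$, so $c*q^{-1}$ is a fixed point over $\chi$. Hence the characters of $L$ that extend to $H$ are exactly those fixed by $\theta$, and (3) follows from (2).
\end{proof}

\subsection{Zhang twists that are 2-cocycle twists}

Let $\Gamma=\ZZ$. An automorphism of $L$ is \emph{inner} if it is conjugation by a grouplike element, and \emph{coinner} if it has the form $a\mapsto\sum\chi^{-1}(a_1)a_2\chi(a_3)$ for a character $\chi$ of $L$. Inner and coinner automorphisms commute with each other.

\begin{thm}\label{thm:converse}
The following are equivalent for a Hopf twisting system $\tau$ of $H$.
\begin{enumerate}
\item There are a 2-cocycle $\sigma$ with $\sigma|_{L\otimes L}=\eps\otimes\eps$ and a graded Hopf algebra isomorphism $H^\tau\to H^\sigma$ that is the identity on $L$.
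\item $\tau_1|_L$ is the composite of an inner and a coinner automorphism of $L$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:onesided} and \eqref{eq:gauge}, we may assume in (1) that $\sigma=\sigma_\alpha$. By \eqref{eq:tau}, $H^{\sigma_\alpha}=H^{\tau'}$, where $\tau'_1|_L$ is the coinner automorphism defined by $\alpha_1|_L$. By Theorem \ref{thm:classification}(1), every coinner automorphism arises in this way. Now apply Proposition \ref{prop:rigidity}.
\end{proof}

\begin{Ex}\label{ex:finite}
Let $\kk=\mathbb C$, let $F$ be a finite group, and let $\psi$ be an automorphism of $F$, acting on $L=\mc O(F)$. Let $H(\psi)=L[t^{\pm1};\psi]$, where $t$ is grouplike of degree one. Its twist by a Hopf twisting system $\tau$ is $H(\psi\circ\tau_1|_L)$. Its group of characters is $F^\psi\times\mathbb C^\times$.

(1) \emph{Twisting pairs do not give all the twists by automorphisms that are 2-cocycle twists.} Let $F$ be the dihedral group of order $8$, with rotation $r$ and reflection $s$, and let $\psi$ be conjugation by $r$. Conjugation by $s$ commutes with $\psi$, so it extends to a graded Hopf automorphism $\phi$ of $H=H(\psi)$ fixing $t$. By Theorem \ref{thm:converse}, $H^\phi$ is isomorphic to a 2-cocycle twist of $H$. Its character group is $(\ZZ/2)^2\times\mathbb C^\times$, since the centralizer of $rs$ is a Klein group. On the other hand, a twisting pair changes $\psi$ by conjugation by an element of $F^\psi=\langle r\rangle$. The resulting character group is $\ZZ/4\times\mathbb C^\times$ or $F\times\mathbb C^\times$. So $H^\phi$ is not isomorphic to the twist by any twisting pair.

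(2) \emph{Twisting systems are needed.} Let $F=S_3$, let $\psi$ be conjugation by a transposition, and let $\psi'$ be conjugation by a $3$-cycle. By Theorem \ref{thm:classification}(1) and \eqref{eq:tau}, $H(\psi')$ is both a 2-cocycle twist and a Zhang twist of $H=H(\psi)$. Conjugation by any unit of degree one permutes the six primitive idempotents of $L$, and the conjugacy class of this permutation is an invariant of the graded algebra. For $H(\psi')$ it has order $3$. If $\phi$ is a graded algebra automorphism of $H$, then $\phi|_L$ commutes with $\psi$, and the permutation attached to $H^\phi$ is $\psi\circ\phi|_L$. It lies in the centralizer of $\psi$ in $S_6$, which has order $16$. So $H(\psi')$ is not a twist of $H$ by an automorphism, even as a graded algebra.
\end{Ex}

\begin{remark}\label{rem:relative}
Theorem \ref{thm:converse} is false if arbitrary graded isomorphisms are allowed in (1). Let $H=\kk[N\rtimes_\psi\ZZ]$ for a group $N$, and let $\phi$ be an automorphism of $N$ that commutes with $\psi$. All 2-cocycle twists of $H$ equal $H$, and $H^\phi=\kk[N\rtimes_{\psi\phi}\ZZ]$. These are isomorphic as graded Hopf algebras exactly when $\psi\phi$ and $\psi$ are conjugate in $\mathrm{Out}(N)$. This happens for $N=(\ZZ/2)^2$ and $\phi=\psi$ of order $3$, where (2) fails.
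\end{remark}

\section{Manin's universal quantum groups}

\subsection{Preliminaries on universal quantum groups}

Let $A\neq\kk$ be a connected graded algebra, finitely generated in degree one, whose defining relations all have the same degree. Let $\uend(A)$ and $\uaut(A)$ be the universal bialgebra and the universal Hopf algebra that coact on $A$ on the right and preserve its grading \cite{Manin}. The Hopf algebra $\uaut(A)$ satisfies the twisting conditions for $\Gamma=\ZZ$, with $A_n$ a comodule of degree $n$. We use three known results.
\begin{enumerate}
\item[(a)] Two such algebras are graded Morita equivalent if and only if one is isomorphic to a Zhang twist of the other \cite[Theorem 3.5]{Zhang}.
\item[(b)] $\uaut(A_\sigma)\cong\uaut(A)^\sigma$ for every 2-cocycle $\sigma$ on $\uaut(A)$ \cite{H2}.
\item[(c)] Every Zhang twist of $A$ is isomorphic to $A_{\sigma_\alpha}$ for a system of twisting functionals $\alpha$ on $\uaut(A)$ \cite{H3}.
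\end{enumerate}
Together with Theorem \ref{thm:onesided}, they give the following characterization. Its ``if'' part is the new one.

\begin{Cor}
Two such algebras $A$ and $B$ are graded Morita equivalent if and only if $B\cong A_\sigma$ for a 2-cocycle $\sigma$ on $\uaut(A)$ that is trivial on $\uaut(A)_0$. \qed
\end{Cor}

For the rest of this section, $\kk$ is algebraically closed of characteristic zero, and $A=\kk\langle V\rangle/(R)$ is Koszul and Artin--Schelter regular of dimension $d\geq1$. Put $R_1=V$ and $R_a=\bigcap_{i+j+2=a}V^{\otimes i}\otimes R\otimes V^{\otimes j}$. The comodule $D=R_d$ is one-dimensional.

Let $\Lambda$ be the monoid $\langle r_1,\dots,r_{d-1},r_d^{\pm1}\rangle$. For $\lambda\in\Lambda$, let $M(\lambda)$ be the tensor product obtained by substituting $R_a$ for $r_a$. Give $\Lambda$ the left and right invariant order generated by
\[
r_{a+b}<r_ar_b\quad(a+b\leq d),\qquad r_{a+b-d}<r_ar_d^{-1}r_b\quad(a+b\geq d),
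\]
where $1\leq a,b<d$ and $r_0=1$. We need the following results from \cite[\S1.2]{RV}. They are stated there for left coactions, and one passes to right coactions by applying them to $A^{\rm op}$.
\begin{enumerate}
\item[(R1)] The simple $\uaut(A)$-comodules $\mathsf L(\lambda)$ are indexed by $\Lambda$. The comodule $M(\lambda)$ has $\mathsf L(\lambda)$ as a composition factor once, and its other factors are $\mathsf L(\mu)$ with $\mu<\lambda$. The Grothendieck ring is $\ZZ\langle r_1,\dots,r_{d-1},r_d^{\pm1}\rangle$.
\item[(R2)] $\uend(A)$ is a subcoalgebra of $\uaut(A)$.
\item[(R3)] There is a monoidal equivalence $\Phi$ from finite-dimensional $\uaut(A)$-comodules to finite-dimensional $\uaut(\kk[x_1,\dots,x_d])$-comodules that matches the objects $M(\lambda)$, and hence the objects $\mathsf L(\lambda)$.
\end{enumerate}

\begin{lemma}\label{lem:sub}
If $d\geq2$, then $R$ is the only nonzero proper subcomodule of $V\otimes V$. If $d\geq3$ and $k\neq0$, then $V\otimes D^{\otimes k}\otimes V$ is simple.
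\end{lemma}

\begin{proof}
The dual of the coalgebra $\uend(A)_2$ is the algebra of all linear endomorphisms of $V\otimes V$ that preserve $R$. Its invariant subspaces are $0$, $R$ and $V\otimes V$, so the first claim follows from (R2). The second follows from (R1), because $r_1r_d^kr_1$ is minimal in $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:dimension}
Suppose that the Hilbert series of $A$ has only real poles. If $X$ is a simple $\uaut(A)$-comodule of degree one, then $\dim X\geq\dim V$. If equality holds, then $X\cong D^{\otimes a}\otimes V\otimes D^{\otimes-a}$ for some $a\in\ZZ$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear, so let $d\geq2$. The reciprocal of the Hilbert series is
\[
\sum_{a=0}^d(-1)^a(\dim R_a)t^a=\prod_{i=1}^d(1-z_it).
\]
The $z_i$ are real by hypothesis, and they are positive because the left side is positive for $t\leq0$. Restrict comodules of $\uaut(\kk[x_1,\dots,x_d])$ to $\GL_d$. Then $\Phi(R_a)$ becomes the $a$-th exterior power, whose character takes the value $\dim R_a$ at $z=(z_1,\dots,z_d)$. By (R1), the character of $\Phi(Y)$ takes the value $\dim Y$ at $z$ for every finite-dimensional comodule $Y$.

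Let $\omega_a=(1^a,0^{d-a})$, and let $\omega:\Lambda\to\ZZ^d$ be the monoid map with $\omega(r_a)=\omega_a$. The highest weight of $\Phi(M(\lambda))$ is $\omega(\lambda)$. If $\mu<\lambda$, then $\omega(\mu)$ is strictly below $\omega(\lambda)$ in the dominance order, as one checks on the generating relations. So by (R1), $\Phi(\mathsf L(\lambda))$ contains the irreducible $\GL_d$-module of highest weight $\omega(\lambda)$.

Let $X=\mathsf L(\lambda)$. Since $X$ has degree one, the entries of $\omega(\lambda)$ add up to $1$, and so $\omega(\lambda)$ dominates $\omega_1$. In characteristic zero, the irreducible module of highest weight $\omega(\lambda)$ therefore has all the weights of the standard representation. It has further weights unless $\omega(\lambda)=\omega_1$. Every weight takes a positive value at $z$. Hence $\dim X\geq\sum z_i=\dim V$, and equality forces $\omega(\lambda)=\omega_1$. As the $\omega_a$ form a basis of $\ZZ^d$, this means that $\lambda=r_d^ar_1r_d^{-a}$. This element is minimal, so $X=M(\lambda)$.
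\end{proof}

\subsection{Zhang twists of Manin's universal quantum groups}

\begin{thm}\label{thm:Manin}
Let $A$ and $B$ be Koszul Artin--Schelter regular algebras of positive dimension whose Hilbert series have only real poles. Then $\uaut(B)$ is isomorphic to a Zhang twist of $\uaut(A)$ as a graded Hopf algebra if and only if $A$ and $B$ are graded Morita equivalent.
\end{thm}

\begin{proof}
The ``if'' part follows from (a), (b), (c) and \eqref{eq:tau}.

For the converse, write $B=\kk\langle W\rangle/(Q)$ and $H=\uaut(A)$, and identify $\uaut(B)$ with $H^\tau$. The hypothesis is symmetric, so we may assume that the dimension $d$ of $A$ is at least that of $B$. The coalgebras $H^\tau$ and $H$ coincide, so $W$ is a simple $H$-comodule of degree one. Let $W_i$ be $W$ with its coaction composed with $\tau_i$. It is again simple of degree one. Lemma \ref{lem:dimension} gives $\dim W\geq\dim V$, and by symmetry equality holds. The same lemma then gives
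\begin{equation}\label{eq:Wi}
W_i\cong D^{\otimes a_i}\otimes V\otimes D^{\otimes-a_i}\qquad(i\in\ZZ).
\end{equation}
If $\dim V=1$, both algebras are $\kk[x]$. Otherwise both have dimension at least two. We claim that there are linear isomorphisms $g_i:W\to V$ with
\begin{equation}\label{eq:gi}
(g_i\otimes g_{i+1})(Q)=R\qquad(i\in\ZZ).
\end{equation}

If $d=2$, then $Q$ and $R$ are each spanned by a nondegenerate tensor. We can then choose $g_0$ freely and solve \eqref{eq:gi} successively in both directions.

Let $d\geq3$. The tensor square of $W$ over $H^\tau$ is the $H$-comodule $W_0\otimes W_1$, and $Q$ is a subcomodule of it. By \eqref{eq:system}, composing this coaction with $\tau_i$ gives $W_i\otimes W_{i+1}$. So $Q$ is a nonzero proper subcomodule of $W_i\otimes W_{i+1}$ for every $i$. By Lemma \ref{lem:sub}, $a_{i+1}=a_i$. Let $g_i$ be the isomorphism \eqref{eq:Wi}, with $D$ identified with $\kk$. The first part of Lemma \ref{lem:sub} now gives \eqref{eq:gi}.

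By \eqref{eq:gi}, the maps $g_i\otimes\cdots\otimes g_{i+n-1}$ induce graded linear bijections $G_i:B\to A$ with $G_i(bb')=G_i(b)G_{i+n}(b')$ for $b\in B_n$. The maps $\mu_i=G_i\circ G_0^{-1}$ form a twisting system of $A$, and $G_0:B\to A^\mu$ is an isomorphism of graded algebras. Now apply (a).
\end{proof}

\begin{Ex}
In dimensions two and three, the reciprocal of the Hilbert series is $1-nt+t^2$ with $n\geq2$, or $(1-t)(1-(n-1)t+t^2)$ with $n\geq3$. So the theorem applies to all these algebras. For instance, an elliptic Sklyanin algebra $B$ of dimension three is a 2-cocycle twist of $A=\kk[x,y,z]$ by \cite{H2}. It is not a Zhang twist of $A$, since the point schemes differ. Hence $\uaut(B)$ is a 2-cocycle twist of $\uaut(A)$ that is not isomorphic to any Zhang twist of it as a graded Hopf algebra.
\end{Ex}

\begin{remark}\label{rem:poles}
The hypothesis on poles was used only to compare $W_i$ with $V$. It is not needed if the two twists are equal rather than isomorphic. That is, if $A$ is any Koszul Artin--Schelter regular algebra and $\uaut(A)^\sigma=\uaut(A)^\tau$, then $B=A_\sigma$ is a Zhang twist of $A$.

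Indeed, $B$ is Koszul and regular of the same dimension \cite{H2}, and $W=V$. If $X\neq0$ is finite-dimensional of degree $i$, then $\sigma$ gives an isomorphism $X\otimes V\cong X\otimes W_i$. The Grothendieck ring in (R1) is a domain, so $W_i\cong V$. The rest of the proof is unchanged.
\end{remark}

\section{Twisting of coordinate rings of algebraic groups}\label{sec:groups}

In this section $\kk$ is algebraically closed of characteristic zero, and $G$ is an affine algebraic group with a closed central subgroup $\Gm$. The weights of $\Gm$ give $H=\mc O(G)$ a $\ZZ$-grading that satisfies the twisting conditions, with $L=\mc O(\bar G)$ for $\bar G=G/\Gm$. Since $H$ is commutative, \eqref{eq:theta} shows that $\theta$ is trivial. By Theorem \ref{thm:classification}, every 2-cocycle that is trivial on $L$ is therefore cohomologous to the cocycle of a twisting pair.

\subsection{Connected groups}

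\begin{thm}\label{thm:groups}
Let $G$ be connected. The following are equivalent for a 2-cocycle $\sigma$ on $H=\mc O(G)$.
\begin{enumerate}
\item $H^\sigma$ is isomorphic to a Zhang twist of $H$ as a graded algebra.
\item $L^\sigma$ is commutative.
\item $H^\sigma\cong H^{\phi_1\circ\phi_2}$ as graded Hopf algebras, for a twisting pair $(\phi_1,\phi_2)$ of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear. Assume (2). We will correct $\sigma$ by an invariant cocycle so that it becomes cohomologically trivial on $L$. Write $\sigma_{21}(x,y)=\sigma(y,x)$.

\emph{Step 1: a normal subgroup of $\bar G$.} The flip is a symmetric braiding on $L^\sigma$-comodules. Transported to $L$-comodules, it becomes
\begin{equation}\label{eq:flip}
\sigma^{-1}\circ\mathrm{flip}\circ\sigma=\mathrm{flip}\circ r,\qquad r=\sigma_{21}^{-1}*\sigma:L\otimes L\to\kk,
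\end{equation}
where forms on $L\otimes L$ act on tensor products through the coactions. Since this is a braiding of $\bar G$-modules, $r$ is invariant under conjugation by $\bar G$, and the hexagon axioms say that $r$ is multiplicative in each variable. Also $r_{21}=r^{-1}$.

The map $y\mapsto r(-,y)$ is thus a Hopf algebra map from $L$ to its finite dual, which is cocommutative. Its image is therefore $\mc O(N)$ for a closed commutative subgroup $N\subseteq\bar G$. This subgroup is normal because $r$ is invariant, and $r$ factors through $\mc O(N)\otimes\mc O(N)$ because $r_{21}=r^{-1}$. Write $N=T\times U$, with $T$ diagonalizable and $U$ a vector group. Both factors are normal in $\bar G$, and $T$ is central because $\bar G$ is connected.

\emph{Step 2: $N$ lifts to a normal subgroup of $G$.} The commutator gives a morphism $G\times T\to\Gm$ that is multiplicative in each variable. It is a family of characters of $T$ parametrized by the connected group $G$, so it is trivial. Hence the preimage of $T$ in $G$ is central and diagonalizable. It splits as $T'\times\Gm$, because the character group of $\Gm$ is free. The preimage of $U$ is connected and nilpotent, so it is $U'\times\Gm$, where $U'$ is its unipotent radical. Then $T'U'$ is normal in $G$ and maps isomorphically onto $N$. In this way the map $L\to\mc O(N)$ extends to a $G$-equivariant Hopf algebra map $H\to\mc O(N)$.

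\emph{Step 3: an invariant cocycle $J$ with $J_{21}^{-1}*J=r$.} We have $\mc O(N)=\kk M\otimes\mathrm{Sym}(U^*)$, where $M$ is the character group of $T$. Restriction to $M$ and $U^*$ identifies the forms on $\mc O(N)$ that are multiplicative in each variable with the quadruples $(b,f,f',w)$. Here $b$ is a bicharacter of $M$, the maps $f,f':M\to U$ are homomorphisms recording the values on $M\times U^*$ and $U^*\times M$, and $w$ is a bilinear form on $U^*$. Convolution multiplies the first entries and adds the others. All these forms are 2-cocycles. Since $r_{21}=r^{-1}$, we have $r=(b,f,-f,w)$ with $w$ skew-symmetric. All the entries are $G$-invariant.

Given $\mu\in M$, choose a simple $\bar G$-module $X$ on which the central subgroup $T$ acts by $\mu$. The normal unipotent subgroup $U$ acts trivially on $X$, so $r$ acts on $X\otimes X$ by the scalar $b(\mu,\mu)$. Taking traces in \eqref{eq:flip} gives $\dim X=b(\mu,\mu)\dim X$. Hence $b$ is alternating.

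Write $M$ as a direct sum of cyclic groups with generators $\mu_i$. Define a bicharacter $c$ by $c(\mu_i,\mu_j)=b(\mu_i,\mu_j)$ for $i<j$ and $c(\mu_i,\mu_j)=1$ otherwise. Then $J=(c,f,0,w/2)$ is $G$-invariant and satisfies $J_{21}^{-1}*J=r$.

\emph{Step 4: conclusion.} By Step 2, we may regard $J$ as a $G$-invariant 2-cocycle on $H$. Invariance means that $J$ commutes with $m$ under convolution. So $\sigma'=\sigma*J^{-1}$ is a 2-cocycle on $H$ with $H^{\sigma'}=H^\sigma$. On $L\otimes L$ we have
\[
(\sigma'_{21})^{-1}*\sigma'=J_{21}*r*J^{-1}=\eps\otimes\eps.
\]
So $\sigma'$ is symmetric on $L$, and the algebra $L_{\sigma'}$ is commutative. Being a commutative Galois object of $\mc O(\bar G)$, it is the coordinate ring of a $\bar G$-torsor. It is therefore finitely generated, and it has a character by the Nullstellensatz. By Theorems \ref{thm:onesided} and \ref{thm:classification}, $\sigma'$ is cohomologous to the cocycle of a twisting pair. This proves (3).
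\end{proof}

For these Hopf algebras, the restriction on the isomorphism in Theorem \ref{thm:converse} can be removed.

\begin{Cor}\label{cor:groups}
Let $G$ be connected and let $\tau$ be a Hopf twisting system of $H=\mc O(G)$. Then $H^\tau$ is isomorphic as a graded Hopf algebra to a 2-cocycle twist of $H$ if and only if $\tau_1|_L$ is induced by an inner automorphism of the group $G/\Gm$.
\end{Cor}

\begin{proof}
The inner automorphisms of the group $\bar G$ induce exactly the coinner automorphisms of $L$. So the condition is sufficient by Theorem \ref{thm:converse}.

Conversely, if $H^\tau\cong H^\sigma$, then Theorem \ref{thm:groups} gives a graded Hopf algebra isomorphism $F:H^\tau\to H^\phi$, where $\phi=\phi_1\circ\phi_2$ restricts to a coinner automorphism of $L$. For $x\in H_1$ and $a\in L$ we have $x\cdot_\tau a=\tau_1(a)\cdot_\tau x$, and similarly for $\phi$. Applying $F$ and cancelling $H_1$ gives $F(\tau_1(a))=\phi(F(a))$. So $\tau_1|_L$ is conjugate to $\phi|_L$ by a Hopf automorphism of $L$, and hence it is coinner.
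\end{proof}

\subsection{Disconnected groups}

Our last example shows that connectedness is needed in Theorem \ref{thm:groups}. It also shows that the algebras $E(X_g)$ cannot be omitted from Theorem \ref{thm:criterion}.

\begin{Ex}\label{ex:Heisenberg}
Let $p$ be an odd prime and $\zeta$ a primitive $p$-th root of unity. Let $G=\Gm\times\mathbb F_p^2\times\mathbb F_p^2$ be the Heisenberg group, with product
\[
(z,v,w)(z',v',w')=(zz'\zeta^{v\cdot w'},\,v+v',\,w+w').
\]
Then $L=\kk M$, where $M\cong\mathbb F_p^4$ is the character group of $\bar G$. The elements $(1,v,0)$ form a subgroup $N\cong\mathbb F_p^2$. Choose a nonsymmetric bicharacter of the character group of $N$, and let $\sigma$ be its pullback along $\mc O(G)\to\mc O(N)$. On $M$ it gives a nontrivial alternating bicharacter $j(\mu,\nu)=\sigma(\nu,\mu)/\sigma(\mu,\nu)$. Since $L$ is cocommutative, $L^\sigma=L$.

We claim that $H^\sigma$ is nevertheless not isomorphic to a Zhang twist of $H$ as a graded Hopf algebra. There is a unique simple comodule $X$ of degree $1$, and it has dimension $p^2$. The unique simple comodule of degree $-1$ is $X^*$. Take $X_1=X$ and $X_{-1}=X^*$ in Theorem \ref{thm:criterion}. Comparing dimensions forces $Y_1\cong X$ and $Y_{-1}\cong X^*$.

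The algebra $E(X)$ is $M$-graded with one-dimensional components, and its homogeneous elements commute up to a bicharacter $b$ of $M$. For $E(X^*)\cong E(X)^{\rm op}$ the bicharacter is $b^{-1}$. Twisting by $\sigma$ multiplies both by $j$. The criterion would give an automorphism of $M$ carrying $bj$ to $b$ and $b^{-1}j$ to $b^{-1}$. It would carry $j^2$ to the trivial bicharacter, which is impossible because $p$ is odd.

On the other hand, $H^\sigma$ is a Zhang twist of $H$ as a graded algebra. Indeed, $L$ is a product of copies of $\kk$, so every strongly $\ZZ$-graded algebra with neutral component $L$ has the form $L[t^{\pm1};\psi]$. Such an algebra is a twist of $H\cong L[t^{\pm1}]$ by an automorphism. Thus conditions (1) and (2) of Theorem \ref{thm:groups} hold here, while (3) fails.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. \textbf{106} (1991).

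\bibitem{BNY1} J. Bichon, S. Neshveyev and M. Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, Ann. Inst. Fourier \textbf{66} (2016); arXiv:1506.09194.

\bibitem{BNY2} J. Bichon, S. Neshveyev and M. Yamashita, \emph{Graded twisting of comodule algebras and module categories}, J. Noncommut. Geom. \textbf{12} (2018); arXiv:1604.02078.

\bibitem{Dade} E. C. Dade, \emph{Group-graded rings and modules}, Math. Z. \textbf{174} (1980).

\bibitem{Doi} Y. Doi, \emph{Braided bialgebras and quadratic bialgebras}, Comm. Algebra \textbf{21} (1993).

\bibitem{DT} Y. Doi and M. Takeuchi, \emph{Multiplication alteration by two-cocycles---the quantum version}, Comm. Algebra \textbf{22} (1994).

\bibitem{EG} P. Etingof and S. Gelaki, \emph{Invariant Hopf 2-cocycles for affine algebraic groups}, arXiv:1707.08672.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. \textbf{1} (2010).

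\bibitem{Galindo} C. Galindo, \emph{Clifford theory for tensor categories}, arXiv:0902.1088.

\bibitem{H1} H. Huang, V. C. Nguyen, C. Ure, K. B. Vashaw, P. Veerapen and X. Wang, \emph{Twisting of graded quantum groups and solutions to the quantum Yang--Baxter equation}, arXiv:2109.11585.

\bibitem{H2} H. Huang, V. C. Nguyen, C. Ure, K. B. Vashaw, P. Veerapen and X. Wang, \emph{Twisting Manin's universal quantum groups and comodule algebras}, arXiv:2209.11621.

\bibitem{H3} H. Huang, V. C. Nguyen, K. B. Vashaw, P. Veerapen and X. Wang, \emph{Quantum-symmetric equivalence is a graded Morita invariant}, arXiv:2405.12201.

\bibitem{Manin} Yu. I. Manin, \emph{Quantum groups and noncommutative geometry}, 2nd ed., CRM Short Courses, Springer, 2018.

\bibitem{MM} E. Meir and E. Musicantov, \emph{Module categories over graded fusion categories}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{RV} T. Raedschelders and M. Van den Bergh, \emph{The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary}, Adv. Math. \textbf{305} (2017); arXiv:1509.03157.

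\bibitem{Sierra} S. J. Sierra, \emph{$G$-algebras, twistings, and equivalences of graded categories}, Algebr. Represent. Theory \textbf{14} (2011); arXiv:math/0608791.

\bibitem{Zhang} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) \textbf{72} (1996).

\end{thebibliography}

\end{document}
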